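\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\sh}{\sqrt{h}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Matrix regularization of Nambu brackets]{Matrix regularization of
  Nambu brackets on manifolds of arbitrary topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that every closed oriented manifold of even dimension $2m$,
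  with any volume form, has a matrix regularization: functions are
  mapped to finite matrices in such a way that antisymmetrized products
  converge in operator norm to Nambu brackets, also when iterated. The
  size of the matrices grows like $\hbar^{-m}$, so no hidden dimensions
  appear, and the fundamental identity holds asymptotically. The
  manifold need not be symplectic or almost complex. The proof rests on
  the fact that every volume form is the Liouville form of a finitely
  valued symplectic structure.

  In odd dimensions the antisymmetrized product cannot converge to the
  Nambu bracket, and we show that one auxiliary matrix removes this
  obstruction for every closed oriented manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent A volume form $\mu$ on an $n$-dimensional manifold $\Sigma$
can be encoded in a multilinear operation on functions, the Nambu
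bracket \cite{Nam73}, given by
\begin{align*}
  \{f_1,\ldots,f_n\}\,\mu=df_1\wedge\cdots\wedge df_n .
\end{align*}
The light-cone Hamiltonian of an $n$-dimensional relativistic brane is
built from this bracket \cite{BSTT90,Hop97}, and so are the volume, the
Laplacian and the Ricci curvature of an embedded manifold \cite{AHH12}.
For $n=2$ one can approximate functions by matrices so that the bracket
becomes the commutator \cite{Hop82,BMS94}, which turns the membrane into
a matrix model.

To find a counterpart for $n>2$ is an old problem; see
\cite{Tak94,Hop97,DSS10} and the review \cite{HM16}. The natural
candidate, going back to Nambu, is the antisymmetrized product
\begin{align*}
  [X_1,\ldots,X_n]=\sum_{\sigma\in S_n}\sgn(\sigma)\,
  X_{\sigma(1)}\cdots X_{\sigma(n)} .
\end{align*}
It obeys neither the Leibniz rule nor the fundamental identity, so one
asks for an asymptotic correspondence. Barron and Serajelahi \cite{BS17}
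obtained one for quantizable K\"ahler manifolds from Berezin--Toeplitz
quantization, and by \cite{MM08} the same argument applies to
quantizable symplectic manifolds. Beyond the symplectic case, the
constructions that we know of depend on special geometry. The main
examples are the fuzzy spheres \cite{GKP96,CLT98,DSS10}. The standard
fuzzy $S^4$ has matrices of size $\hbar^{-3}$ rather than $\hbar^{-2}$,
because it quantizes a six-dimensional space \cite{HR02}.

It turns out that no special geometry is needed. On every closed oriented
manifold of dimension $n=2m$ we construct maps $T_k$ from functions to
matrices of size comparable to $\hbar_k^{-m}$, with $\hbar_k\to0$, such
that
\begin{align*}
  T_k(f)T_k(g)&=T_k(fg)+O(\hbar_k),\\
  \frac{1}{m!\,(i\hbar_k)^m}\big[T_k(f_1),\ldots,T_k(f_n)\big]
  &=T_k\big(\{f_1,\ldots,f_n\}\big)+O\big(\hbar_k^{1/2}\big)
\end{align*}
in operator norm (Theorem \ref{thm:main}). Odd dimensions are treated in
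Theorem \ref{thm:odd}. These results are kinematical. We do not claim
equivariance under isometries, or convergence of solutions of the matrix
equations of motion.

The antisymmetrized product is a Pfaffian of commutators. One may
therefore use several symplectic forms at once, provided that all have
Liouville form $\mu$, and it is enough that this finite collection of
forms exists globally. We first construct such a collection with some
sheets counted negatively. Here we use the classical zigzag device of
the $h$-principle (cp.\ \cite{Eli70,EM02}) and, as in \cite{Kir69}, an
immersed punctured torus. The result is a folded symplectic manifold in
the sense of \cite{CdS10}, lying over $\Sigma$. The main step is to
cancel the negative sheets, piece by piece, against positive sheets of
displaced copies. What remains is a vector bundle, which we quantize on
its lowest Landau level. For a single symplectic form this kind of
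quantization is developed in \cite{GU88,ILMM20,Cha20}.

Section \ref{sec:prelim} contains the definitions, the main theorem and
the classical results that we use. Multivalued symplectic structures are
constructed in Section \ref{sec:multi} and quantized in Section
\ref{sec:matrix}, where the proof is completed. In Section
\ref{sec:cons} we discuss the fundamental identity, brane Hamiltonians
and odd dimensions.

\section{Preliminaries}\label{sec:prelim}

\noindent Throughout, $\Sigma$ is a closed connected manifold of
dimension $n$, oriented by a volume form $\mu$. Except in Section
\ref{sec:odd} we assume that $n=2m$. For $\hbar>0$ we put
\begin{align*}
  [X_1,\ldots,X_n]_\hbar=\frac{1}{m!\,(i\hbar)^m}[X_1,\ldots,X_n],
\end{align*}
which is hermitian if the $X_j$ are. Given maps $T_k$, numbers $\hbar_k$
and a tuple of functions $F=(f_1,\ldots,f_{n-1})$, we write
\begin{align*}
  \partial^F(f)=\{f_1,\ldots,f_{n-1},f\},\qquad
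  \hat\partial^F(X)=[T_k(f_1),\ldots,T_k(f_{n-1}),X]_{\hbar_k}.
\end{align*}
The following definition is modelled on the one given for surfaces in
\cite{AHH12}, except that we use the normalized trace.

\begin{definition}
  Let $\hbar_k>0$ tend to zero, and let $T_k$ be unital linear maps from
  $C^\infty(\Sigma,\mathbb{C})$ to $N_k\times N_k$ matrices with
  $T_k(\bar f)=T_k(f)^\dagger$. We call $(T_k,\hbar_k)$ a \emph{smooth
    matrix regularization of $(\Sigma,\mu)$} if, for all $f,g$, all
  $l\geq1$ and all tuples $F_1,\ldots,F_l$,
  \begin{align}
    &\lim_{k\to\infty}\norm{T_k(f)}=\max|f|,\label{eq:R1}\\
    &\norm{T_k(f)T_k(g)-T_k(fg)}=O(\hbar_k),\label{eq:R2}\\
    &\lim_{k\to\infty}\norm{\hat\partial^{F_1}\cdots\hat\partial^{F_l}T_k(f)
      -T_k\big(\partial^{F_1}\cdots\partial^{F_l}f\big)}=0,\label{eq:R3}\\
    &\lim_{k\to\infty}\frac{1}{N_k}\Tr T_k(f)
      =\frac{1}{\mu(\Sigma)}\int_\Sigma f\mu,\label{eq:R4}\\
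    &C^{-1}\leq N_k\hbar_k^m\leq C\quad\text{for some constant }C.\label{eq:R5}
  \end{align}
\end{definition}

\begin{theorem}\label{thm:main}
  Every $(\Sigma,\mu)$ of even dimension has a smooth matrix
  regularization. The maps $T_k$ can be chosen positive, with the norm
  in \eqref{eq:R3} of order $O(\hbar_k^{1/2})$.
\end{theorem}

\noindent We shall use four classical results of differential topology.

\smallskip\noindent\emph{The $h$-principles of Hirsch and Gromov}
\cite{EM02}. Let $W$ be a compact connected $n$-manifold with non-empty
boundary, and let $\Sigma_0$ be an $n$-manifold. Passing to the
differential gives a bijection from the path components of the space of
immersions $W\to\Sigma_0$ to those of the space of fibrewise isomorphisms
$TW\to T\Sigma_0$. Likewise, the inclusion of the exact symplectic forms
on $W$ into the non-degenerate $2$-forms is a bijection on path
components.

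\smallskip\noindent\emph{Moser's theorem} \cite{Mos65}. If two volume
forms on a compact connected manifold agree near the boundary and have
the same integral, then one is the pullback of the other by a
diffeomorphism that is the identity near the boundary. Note that
agreement near the boundary can always be arranged beforehand, by
reparametrizing the normal coordinate of a collar.

\smallskip\noindent\emph{The disc theorem} \cite{Pal60}. Two orientation
preserving embeddings of a finite disjoint union of closed $n$-balls
into a connected oriented $n$-manifold without boundary, $n\geq2$, differ
by a compactly supported diffeomorphism.

\smallskip\noindent\emph{Rational bordism} \cite{Sto68}. Let $\xi$ be an
oriented vector bundle over a CW complex $X$. Let $\Omega_j(X,\xi)$ be
the bordism group of closed $j$-manifolds $S$ with a map $u:S\to X$ and a
stable isomorphism of $TS$ with $u^*\xi$. This is a stable homotopy group
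of a Thom spectrum, so by Serre's theorem the fundamental class gives an
isomorphism $\Omega_j(X,\xi)\otimes\Q\cong H_j(X;\Q)$.

\smallskip Finally, $Z\to\Sigma$ denotes the bundle of all
$\eta\in\Lambda^2T^*\Sigma$ with $\eta^m>0$. It deformation retracts,
fibre by fibre, onto the twistor bundle, whose fibre is the connected
manifold $SO(2m)/U(m)$.

\section{Multivalued symplectic structures}\label{sec:multi}

\noindent The object defined below should be thought of as the
difference of two symplectic manifolds over $\Sigma$, of which the second
is locally contained in the first.

\begin{definition}\label{def:multi}
  A \emph{multivalued symplectic structure} on $(\Sigma,\mu)$ consists
  of the following data.
  \begin{enumerate}
  \item Compact $n$-manifolds $Y_\pm$ with boundary, immersions
    $\pi_\pm:Y_\pm\to\Sigma$, and symplectic forms $\omega_\pm$ with
    periods in $2\pi\Z$, such that
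    \begin{align}\label{eq:liouville}
      \omega_\pm^m/m!=\pi_\pm^*\mu .
    \end{align}
  \item A finite open cover $U_0,U_1,\ldots$ of $Y_-$ by sets with simply
    connected components, where $U_0$ is a collar of $\partial Y_-$ and
    the other sets lie in the interior.
  \item Embeddings $\varphi_a:U_a\to Y_+$ with pairwise disjoint images,
    such that $\pi_+\circ\varphi_a=\pi_-$ and
    $\varphi_a^*\omega_+=\omega_-$. We require that $\varphi_0(U_0)$ is a
    collar of $\partial Y_+$, and that the union of the images is not
    dense in $Y_+$.
  \end{enumerate}
\end{definition}

\begin{theorem}\label{thm:multi}
  For some constant $c>0$ there is a multivalued symplectic structure on
  $(\Sigma,c\mu)$.
\end{theorem}

\noindent For $n=2$ one takes $Y_+=\Sigma$ and $Y_-=\emptyset$. In the
next three subsections we prove the theorem for $n\geq4$.

\subsection{A chain of sheets}

Let $\omega_{\rm st}$ be the standard symplectic form of $\reals^n$. For
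$\ell>6$, let $\Theta_\ell$ be the torus $\reals^n/\ell\Z^n$ with the
open unit ball removed. We fix one of these manifolds and call it
$\Theta$.

Since $\Theta$ is parallelizable, it has an orientation preserving
immersion $\pi$ into a coordinate chart of $\Sigma$. Let $G$ be a closed
ball in the chart, disjoint from $\pi(\partial\Theta)$. Then
$\pi^{-1}(G)$ consists of $d$ balls, each mapped diffeomorphically onto
$G$. One can increase $d$ by one, by pushing out a thin finger of the
boundary and letting its tip cover $G$. Thus $d$ may be any large integer.
Once $\pi$ is chosen, we let $A=\{1\leq|y|\leq1+\varepsilon\}$ be a
collar in $\Theta$ so thin that $\pi(A)\subset\Sigma_0:=\Sigma\setminus
G$. Its boundary spheres are denoted by $\partial_-A=\partial\Theta$ and
$\partial_+A$.

\begin{lemma}\label{lem:formal}
  For a suitable $d\geq1$ there is a compact connected manifold $W\supset
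  A$, with $\partial W=\partial_+A$, such that $d\pi|_A$ extends to a
  fibrewise isomorphism $TW\to T\Sigma_0$ and $\omega_{\rm st}|_A$
  extends to a non-degenerate $2$-form on $W$.
\end{lemma}

\begin{proof}
  Let $Z_0=Z|_{\Sigma_0}$, and let $\xi$ be the pullback of $T\Sigma$ to
  $Z_0$. Let $S$ be the boundary of a ball $G'$ slightly larger than
  $G$, lifted to $Z_0$ by a section of $Z|_{G'}$. Any two such sections
  are homotopic, so $S$ defines an element of $\Omega_{n-1}(Z_0,\xi)$.

  This element has finite order. Indeed, on the twistor bundle the
  pullback of $T\Sigma$ is a complex vector bundle, and its first Chern
  class $c_1$ restricts, up to sign, to a K\"ahler class on each fibre.
  If $e$ is the complex dimension of the fibre, the Poincar\'e dual of
  $c_1^e$ is a class in $H_n(Z;\Q)$ of non-zero degree over $\Sigma$.
  Hence the first map in the exact sequence
  \begin{align*}
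    H_n(Z;\Q)\longrightarrow H_n(Z,Z_0;\Q)\cong\Q
    \longrightarrow H_{n-1}(Z_0;\Q)
  \end{align*}
  is onto. The second map takes a generator to $[S]$, so $[S]=0$.

  Take $d$ to be a multiple of the order. Using $\pi$, $d\pi$ and
  $\omega_{\rm st}$, the part of $\Theta$ outside $\pi^{-1}(G')$ is a
  bordism between $\partial\Theta$ and $d$ copies of $S$. Thus
  $\partial\Theta$ bounds. We attach a connected nullbordism to $A$
  along $\partial_-A$. This gives a manifold $W$, a map $u:W\to Z_0$ and
  a stable isomorphism of $TW$ with $u^*\xi$, all extending the data on
  $A$.

  The space $SO/SO(n)$ is $(n-1)$-connected, and its $n$th homotopy group
  is $\Z$ since $n$ is even. The only obstruction to destabilizing the
  isomorphism relative to $A$ therefore lies in $H^n(W,A;\Z)=\Z$. Up to
  sign it is half the difference of the relative Euler numbers of the two
  bundles. Form the connected sum of $W$ with $S^1\times S^{n-1}$ or
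  $S^2\times S^{n-2}$, letting $u$ be constant on the new summand. As
  these manifolds are stably parallelizable, the stable isomorphism
  extends, and the Euler number of $TW$ changes by $-2$ or $+2$. We may
  thus remove the obstruction and obtain $TW\cong u^*\xi$. The
  tautological $2$-form on $\xi$ gives the required form on $W$.
\end{proof}

\begin{proposition}\label{prop:chain}
  There are compact connected manifolds $Y^0,Y^1,\ldots,Y^{2s}$, called
  \emph{sheets}, each with an immersion $\pi$ into $\Sigma$ and a
  symplectic form $\omega$ inducing the same orientation, such that:
  \begin{enumerate}
  \item The last sheet is $\Theta$ with the data above. The other sheets
    are mapped into $\Sigma_0$, and their forms are exact.
  \item The sheets $Y^0$ and $Y^{2s}$ are bounded by one sphere, and the
    others by two. These spheres are matched in pairs, one pair for any
    two consecutive sheets. The spheres of a pair have collars that are
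    identified by a diffeomorphism preserving $\pi$ and $\omega$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By the $h$-principles, the data in Lemma \ref{lem:formal} are homotopic
  to an immersion $\pi_0:W\to\Sigma_0$ and an exact symplectic form
  $\omega_0$. Applying the $h$-principles once more, now on $A$, we find
  a path $(\pi_t,\omega_t=d\lambda_t)$ of immersions $A\to\Sigma_0$ and
  symplectic forms, from $(\pi_0,\omega_0)|_A$ to $(\pi,\omega_{\rm
    st})|_A$.

  Let $0=t_1<\cdots<t_s=1$ be a fine partition, and put
  \begin{align*}
    Y^0=(W,\pi_0,\omega_0),\qquad Y^{2j-1}=(A,\pi_{t_j},\omega_{t_j}).
  \end{align*}
  For $0<j<s$, let $Y^{2j}$ be $A$ with an immersion and a primitive that
  equal $(\pi_{t_j},\lambda_{t_j})$ near $\partial_-A$ and
  $(\pi_{t_{j+1}},\lambda_{t_{j+1}})$ near $\partial_+A$. They are
  obtained by interpolating with a fixed cutoff function, since both
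  conditions are $C^1$-open. Then $Y^{2j-1}$ agrees with $Y^{2j-2}$ near
  $\partial_+A$ and with $Y^{2j}$ near $\partial_-A$.
\end{proof}

\subsection{Adjusting the volume}\label{sec:volume}

\begin{lemma}\label{lem:volume}
  The sheets can be modified so that $\omega^m/m!=\pi^*\mu$ holds on
  $Y^0,\ldots,Y^{2s-1}$ and near $\partial\Theta$. The data on $\Theta$
  change only close to $\partial\Theta$, within $A$, and still
  $\pi(A)\subset\Sigma_0$. The other properties in Proposition
  \ref{prop:chain} are preserved.
\end{lemma}

\begin{proof}
  Let $S^{n-1}\times(-1,0]$ be the common collar of $Y^j$ and $Y^{j+1}$.
  After rescaling, $\pi$ and $\omega$ extend to $S^{n-1}\times(-1,1)$,
  with image in $\Sigma_0$. Consider immersions
  \begin{align*}
    \jmath:S^{n-1}\times(-1,0]\longrightarrow S^{n-1}\times(-1,1)
  \end{align*}
  that are the identity on $S^{n-1}\times(-1,-\frac12]$. By pushing out a
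  finger which runs around a small circle as long as necessary, we can
  increase the integral of a given volume form by any prescribed amount.
  Replacing either $\pi$ by $\pi\circ\jmath$ or $\omega$ by
  $\jmath^*\omega$, on both sheets, we can therefore make the integrals
  of $\omega^m/m!$ and $\pi^*\mu$ over $Y^j$ equal. We do this
  successively for $j=0,\ldots,2s-1$.

  Next, pull $\omega$ back by a reparametrization of the normal
  coordinate of each collar, the same on both sheets, so that the two
  volume forms agree near the boundary. Moser's theorem now applies on
  each sheet except the last.
\end{proof}

\noindent The last sheet can be enlarged without affecting the others.
Choose a diffeomorphism $\Theta\to\Theta_\ell$ that is the identity on
$\{1\leq|y|\leq2\}$. Let $\omega^\ell$ be the form that equals $\omega$
on $A$ and the pullback of $\omega_{\rm st}$ elsewhere. If
$\ell^2\in2\pi\Z$, as we assume from now on, its periods lie in $2\pi\Z$.
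Its Liouville volume is $v(\ell)=\ell^n+\text{const}$. Put
\begin{align*}
  V_0=\mu(\Sigma_0),\qquad
  V_1=\int_{\Theta\setminus\pi^{-1}(G)}\pi^*\mu,
\end{align*}
and define $c=c(\ell)$ by
\begin{align}\label{eq:cdef}
  V_1+d\big(c\mu(\Sigma)-V_0\big)=v(\ell).
\end{align}
Then $c\to\infty$ as $\ell\to\infty$.

Let $G_j\subset\Sigma$ be any closed ball with $c\mu(\Sigma\setminus
G_j)=V_0$. By the disc theorem and Moser's theorem there is an orientation
preserving diffeomorphism $\psi_j$ of $\Sigma$ with $\psi_j(G)=G_j$ and
$\psi_j^*(c\mu)=\mu$ on $\Sigma_0$. Replacing $\pi$ by $\psi_j\circ\pi$ on
all sheets, and $\omega$ by $\omega^\ell$ on $\Theta$, we obtain what we
call the \emph{copy} of the chain belonging to $G_j$. It has the
following properties.
\begin{enumerate}
\item The only sheet that meets the preimage of $G_j$ is $\Theta$.
\item The Liouville form equals the pullback of $c\mu$ on the other
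  sheets and near $\partial\Theta$.
\item These two volume forms have the same integral over $\Theta$, by
  \eqref{eq:cdef}.
\end{enumerate}

\subsection{Cancelling the negative sheets}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
  We shall take $K$ copies of the chain, and let $Y_+$ be the union of
  their even sheets and $Y_-$ the union of their odd sheets. Let $U_0$ be
  the union of the identified collars in $Y_-$, and $\varphi_0$ the
  identification. We take the collars so thin that the volume forms agree
  near their closures. The parameters below are chosen in the order
  $K,\ell,\delta,\varrho$.

  \emph{Patches.} Consider the original chain. For small $\varrho$, cover
  the part of its odd sheets outside the collars by round Darboux balls
  of radius $\varrho$, called \emph{patches}. We require that the
  concentric closed balls of radius $2\varrho$, their \emph{doubles}, lie
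  in the interior and are embedded by $\pi$. Use a fixed finite set of
  Darboux charts, with centres on lattices of mesh comparable to
  $\varrho$. Then there are at most $C\varrho^{-n}$ patches, and the image
  of a double meets a bounded number of other such images. So the patches
  can be divided into $\kappa$ classes, with the doubles in each class
  having disjoint images. Here $C$ and $\kappa$ do not depend on
  $\varrho$. The same patches and classes are used in every copy.

  Fix a Riemannian metric on $\Sigma$. There is a number $\kappa'$ such
  that, for all small $\delta$, $\Sigma$ has a cover by open
  $\delta$-balls, each meeting fewer than $\kappa'$ of the others. Set
  $K=n+n\kappa\kappa'$.

  \emph{The copies.} Take a Morse function on $\Sigma$ with only one local
  maximum. The basin of this maximum under a gradient flow is
  diffeomorphic to $\reals^n$, and its complement is a compact finite
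  union of submanifolds of positive codimension. By transversality, the
  complement has images $P_1,\ldots,P_K$ under diffeomorphisms such that
  no point lies in more than $n$ of them. Each $\Sigma\setminus P_j$ is
  exhausted by a continuous increasing family of closed balls. Since
  $V_0/c\to0$, for large $\ell$ we find balls $G_j$ with
  $c\mu(\Sigma\setminus G_j)=V_0$, such that no point lies in more than
  $n$ of the compact sets $R_j=\Sigma\setminus\operatorname{int}G_j$.

  We take $\ell$ so large that, moreover,
  $\Theta_\ell\setminus\{|y|\leq2\}$ contains $KC\varrho^{-n}$ disjoint
  closed round balls of radius $2\varrho$ for every small $\varrho$. We
  then form the copies belonging to $G_1,\ldots,G_K$. The patches of copy
  $i$ are mapped into $R_i$.

  \emph{Distributing the patches.} Choose $\delta$ so small that each ball
  $O$ of the cover meets at most $n$ of the sets $R_j$. We give to every
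  $O$ a set of $n\kappa$ indices $j$ with $O\cap R_j=\emptyset$, such that
  intersecting balls receive disjoint sets. This can be done one ball at a
  time, since at most $n+(\kappa'-1)n\kappa$ indices are excluded at each
  step. Using its own indices, each $O$ labels injectively the pairs
  consisting of a class and an index $i$ with $O\cap R_i\neq\emptyset$.

  Now choose $\varrho$ so small that the image of every double, in every
  copy, lies in some $O$. For each patch select such an $O$, and assign to
  the patch the label $j$ that $O$ gives to its class and its copy. By
  construction, the doubles assigned to $j$ have pairwise disjoint images,
  all contained in $G_j$. We lift these images to one fixed component of
  the preimage of $G_j$ in the sheet $\Theta$ of copy $j$. This defines
  disjoint orientation preserving embeddings $\varphi_a$ of the doubles
  into $\Theta\setminus A$, commuting with the maps to $\Sigma$. The
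  patches will be the sets $U_a$, $a\geq1$.

  \emph{The form on the last sheets.} By the choice of $\ell$, the doubles
  assigned to $j$ also have disjoint symplectic embeddings into
  $(\Theta\setminus A,\omega^\ell)$. By the disc theorem, we can pull
  $\omega^\ell$ back by a diffeomorphism supported in $\Theta\setminus A$
  so that the $\varphi_a$ become symplectic. The Liouville form then
  agrees with the pullback of $c\mu$ on the embedded doubles and near the
  closed collar, and the two forms still have the same integral. Apply
  Moser's theorem to the complement in $\Theta$ of the collar and the
  embedded patches, which is connected. This achieves
  \eqref{eq:liouville} for $c\mu$ without changing the form on the images
  of the $\varphi_a$. The periods remain in $2\pi\Z$, and the images are
  not dense in $\Theta$.
\end{proof}

\subsection{The associated vector bundles}

Suppose that $E_k$, $k=1,2,\ldots$, are hermitian vector bundles over
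$\Sigma$ with unitary connections $\nabla$. Suppose also that we have
$*$-homomorphisms $a\mapsto\hat a$ from $C^\infty(Z)$ to the smooth
endomorphisms of $E_k$, extending multiplication by functions on $\Sigma$.
We call a sequence $B=(B_k)$ of smooth endomorphisms \emph{admissible} if,
for all $j\geq0$ and all vector fields $V_1,\ldots,V_j$, the endomorphism
$\nabla_{V_1}\cdots\nabla_{V_j}B$ is bounded uniformly in $k$ and commutes
with every $\hat a$. Admissible sequences form a $*$-algebra. We write
$\hat\eta(V,V')$ for the image of the function $\eta\mapsto\eta(V,V')$.

\begin{proposition}\label{prop:bundles}
  There are such bundles $E_k$, of rank $r$ independent of $k$, with the
  following properties.
  \begin{enumerate}
  \item Every $\hat a$ is admissible, and $\hat a=0$ if $a$ vanishes on
    $\{\eta^m/m!=c\mu\}$.
  \item The curvature of $E_k$, evaluated on $V,V'$, differs from
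    $ik\hat\eta(V,V')$ by an admissible sequence.
  \item Over some open ball, $E_k$ has a parallel summand $L^k$, where $L$
    is a line bundle with curvature $i\omega$ and $\omega$ is symplectic.
    On this summand $\hat a=a\circ\omega$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Take a multivalued symplectic structure on $(\Sigma,c\mu)$, and
  hermitian line bundles $L_\pm\to Y_\pm$ with curvature $i\omega_\pm$.
  Since the components of $U_a$ are simply connected, $\varphi_a$ lifts to
  a parallel unitary map $\Phi_a:L_-|_{U_a}\to L_+$. Choose smooth
  functions $\chi_a\geq0$, compactly supported in $U_a$, with
  $\sum\chi_a^2=1$. For $x\in\Sigma$ put
  \begin{align*}
    F_x^\pm=\bigoplus_{\pi_\pm(y)=x}(L_\pm^k)_y,\qquad
    \iota_x=\sum_a\chi_a\Phi_a^{\otimes k}:F_x^-\longrightarrow F_x^+ .
  \end{align*}
  The $\varphi_a$ are injective with disjoint images, so $\iota_x$ is an
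  isometry. We define $(E_k)_x$ as the orthogonal complement of its image.

  Near $\partial Y_-$ we have $\chi_0=1$, and $\iota$ maps the line at $y$
  onto the line at $\varphi_0(y)$. In describing $E_k$ near a given point
  of $\Sigma$, we may thus omit all local sheets through boundary points.
  The remaining local sheets of $Y_+$ give line bundles $L_1,\ldots,L_q$
  over a neighbourhood, with curvatures $i\omega_1,\ldots,i\omega_q$, and
  $E_k$ is the image of the smooth projection $p=1-\iota\iota^\dagger$ in
  $L_1^k\oplus\cdots\oplus L_q^k$. Hence $E_k$ is a smooth bundle. We give
  it the projected connection, which does not depend on the omitted
  sheets.

  Consider the endomorphisms of $\bigoplus L_j^k$ whose entries are finite
  sums of terms $u\,\Phi^{\otimes k}$. Here $u$ is a smooth function and
  $\Phi$ is a parallel unitary map between two of the $L_j$, defined near
  the support of $u$, both independent of $k$. These endomorphisms are
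  locally bounded uniformly in $k$, and they form a $*$-algebra that is
  closed under covariant differentiation. It contains $p$ and the diagonal
  matrices $\operatorname{diag}(a\circ\omega_j)$. The latter are central,
  because two line bundles related by a parallel map have the same
  curvature. We let $\hat a$ be the restriction of this diagonal matrix to
  $E_k$, and (1) follows. The curvature of $E_k$ is
  \begin{align*}
    ik\,p\operatorname{diag}(\omega_j)\,p+p\,(\nabla p\wedge\nabla p)\,p,
  \end{align*}
  which gives (2). For (3), use a small ball in $Y_+$ that misses the
  images of all $\varphi_a$.
\end{proof}

\section{Matrix regularizations}\label{sec:matrix}

\noindent The leading part of the curvature of $E_k$ is not scalar, so we
cannot quote the usual Toeplitz calculus. It does, however, commute with
all coefficients that occur, and this suffices for an argument with
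creation and annihilation operators. We write $h=1/k$, suppress the index
$k$, and always assume that $k$ is large. Adjoints are taken in
$L^2(\Sigma,\mu;E_k)$.

\subsection{The lowest Landau level}

Let $V_1,\ldots,V_q$ be vector fields spanning every tangent space. A
section $\xi$ of the pullback of $T\Sigma\otimes\mathbb{C}$ to $Z$ can be
written as $\sum\xi^jV_j$ with $\xi^j\in C^\infty(Z)$. We put
\begin{align*}
  D_\xi=\sh\sum_j\hat\xi^j\,\nabla_{V_j}.
\end{align*}
Let $\D^l$ consist of the finite sums of products of admissible sequences
and at most $l$ operators $D_\xi$, and let $\D=\bigcup\D^l$. Note that
$\sh\D\subset\D$. By Proposition \ref{prop:bundles}, for admissible $B$
one has
\begin{align}\label{eq:ccr}
  [D_\xi,D_{\xi'}]\equiv i\hat\eta(\xi,\xi'),\qquad
  [D_\xi,B]\equiv0,\qquad D_\xi^\dagger\equiv-D_{\bar\xi},
\end{align}
the first relation holding modulo $\sh\D^1$ and the others modulo
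$\sh\D^0$.

Polar decomposition with respect to a Riemannian metric associates to each
$\eta\in Z$ a compatible complex structure, depending smoothly on $\eta$.
Its vectors of type $(1,0)$ form a bundle over $Z$, with the hermitian
metric $(\zeta,\zeta')=-i\eta(\zeta,\bar\zeta')$. In a unitary basis with
$\eta=\sum dq_j\wedge dp_j$, the vectors
$(\partial_{q_j}-i\partial_{p_j})/\sqrt2$ are orthonormal. By a partition
of unity we find finitely many sections $\zeta_a$ such that
$\zeta=\sum_a(\zeta,\zeta_a)\zeta_a$ for all $\zeta$ of type $(1,0)$. Define
\begin{align*}
  b_a=D_{\zeta_a},\qquad \Box=\sum_ab_a^\dagger b_a .
\end{align*}
It follows from \eqref{eq:ccr} that, modulo $\sh\D$,
\begin{align}\label{eq:ladder}
  [b_a,b_{a'}^\dagger]\equiv\widehat{(\zeta_a,\zeta_{a'})},\qquad
  [\Box,b_a]\equiv-b_a,\qquad[\Box,b_a^\dagger]\equiv b_a^\dagger,\qquad
  [\Box,B]\equiv0 .
\end{align}
We call $b_{a_1}^\dagger\cdots b_{a_j}^\dagger B$, with $B$ admissible, a
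\emph{creation term of degree $j$}. Modulo $\sh\D^0$, each $D_\xi$ is a
combination of the $b_a$ and $b_a^\dagger$ with admissible coefficients.
Reordering therefore gives
\begin{align}\label{eq:wick}
  \D=\operatorname{span}\{\text{creation terms}\}+\sum_a\D b_a+\sh\D .
\end{align}

\begin{lemma}\label{lem:gap}
  For $D\in\D^l$ one has $\norm{Du}\leq C\norm{(1+\Box)^lu}$, with $C$
  independent of $k$ and of the smooth section $u$. The operator $\Box$ is
  elliptic and has no spectrum in $[\frac14,\frac12]$.
\end{lemma}

\begin{proof}
  Let $\norm{u}_l$ be the sum of the norms $\norm{Du}$, over all products
  $D$ of at most $l$ operators $D_{V_j}$. By \eqref{eq:ccr},
  \begin{align*}
    \|b_a^\dagger u\|^2\leq\norm{b_au}^2+C\norm{u}^2+C\sh\norm{u}_1\norm{u},
  \end{align*}
  and hence
  \begin{align}\label{eq:garding}
    \norm{u}_1^2\leq C\langle(1+\Box)u,u\rangle .
  \end{align}
  In particular $\Box$ is elliptic. We apply \eqref{eq:garding} to $Du$
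  with $D\in\D^l$. Since $[\Box,\D^l]\subset\D^{l+1}$, this gives
  \begin{align*}
    \norm{u}_{l+1}^2\leq C\big(\norm{(1+\Box)u}_l+\norm{u}_{l+1}\big)\norm{u}_l,
  \end{align*}
  and the first statement follows by induction.

  Let $u$ be a unit eigensection with eigenvalue $\lambda\leq\frac12$. By
  \eqref{eq:ladder} and the first statement,
  \begin{align*}
    \lambda^2=\sum_a\langle b_a\Box u,b_au\rangle
    =\sum_a\langle(\Box+1)b_au,b_au\rangle+O(\sqrt h)\geq\lambda-C\sqrt h .
  \end{align*}
  Thus $\lambda\leq2C\sqrt h$.
\end{proof}

\begin{definition}
  Let $H_k$ be the sum of the eigenspaces of $\Box$ with eigenvalue less
  than $\frac14$, let $N_k=\dim H_k$, and let $\Pi$ be the orthogonal
  projection onto $H_k$. We set
  \begin{align*}
    T_k(f)=\Pi f\Pi\in\operatorname{End}(H_k),\qquad\hbar_k=c^{-1/m}h .
  \end{align*}
\end{definition}

\noindent These maps are unital and positive, and
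$T_k(\bar f)=T_k(f)^\dagger$.

\begin{proposition}\label{prop:dim}
  One has $C^{-1}\leq N_kh^m\leq C$.
\end{proposition}

\begin{proof}
  By \eqref{eq:garding} and the min-max principle,
  $h\nabla^\dagger\nabla$ has at least $N_k$ eigenvalues below a constant
  $C$. Here we use a Riemannian metric with volume form $\mu$. The heat
  trace of a unitary connection of rank $r$ is at most $r$ times that of
  the scalar Laplacian \cite{HSU80}. Hence $N_k\leq e^Cr\Tr
  e^{h\Delta}=O(h^{-m})$.

  For the lower bound we use the summand $L^k$ in Proposition
  \ref{prop:bundles}(3). Around any point of a smaller ball, choose Darboux
  coordinates $z=(q,p)$ in which the complex structure is standard at the
  origin. Choose a gauge in which
  $\nabla=d+\frac{ik}{2}\sum(q_jdp_j-p_jdq_j)$. The function
  $e^{-|z|^2/4h}$ is annihilated by $\nabla_{\partial_{q_j}-i\partial_{p_j}}$.
  Cutting it off at $|z|=R\sqrt h$ gives a section $u$ with
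  \begin{align*}
    \langle\Box u,u\rangle\leq\big(CR^{-2}+C_Rh\big)\norm{u}^2
    <\tfrac14\norm{u}^2,
  \end{align*}
  if first $R$ and then $k$ is large. There are at least $C^{-1}h^{-m}$
  such sections with disjoint supports, and the min-max principle applies
  again.
\end{proof}

\subsection{Toeplitz operators}

Let $\B$ be the space of sequences of linear maps $X$, from $H_k$ to smooth
sections of $E_k$, such that $\norm{DX}$ is bounded for every $D\in\D$.
By Lemma \ref{lem:gap}, $\B$ contains all bounded sequences in
$\operatorname{End}(H_k)$. It is invariant under $\D$ and under bounded
functions of $\Box$. Put
\begin{align*}
  \M_l=\D\Pi+h^{l/2}\B,\qquad\M=\bigcap_{l\geq0}\M_l .
\end{align*}
These spaces are invariant under $\D$, and $\sh\M_l\subset\M_{l+1}$.

\begin{lemma}\label{lem:module}
  Let $\phi$ be a bounded smooth function on $[0,\infty)$, and let $C$ be a
  creation term of degree $j$. Then
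  \begin{align*}
    \phi(\Box)\M\subset\M,\qquad b_a\Pi\in\sh\M,\qquad
    \phi(\Box)C\Pi\in\phi(j)C\Pi+\sh\M .
  \end{align*}
\end{lemma}

\begin{proof}
  We prove the three statements with $\M_l$ in place of $\M$, by induction.
  The first holds for $\M_0=\B$. Assume that it holds for $\M_l$ and all
  $\phi$.

  By \eqref{eq:ladder} there is $D\in\D$ with
  $(\Box+1)b_a\Pi=b_a\Pi\,\Box+\sh D\Pi$. Iterating this identity gives
  \begin{align*}
    b_a\Pi=\sh\sum_{\nu=0}^{l}(\Box+1)^{-\nu-1}D\Box^\nu\Pi
    +(\Box+1)^{-l-1}b_a\Pi\,\Box^{l+1}.
  \end{align*}
  The proof of Lemma \ref{lem:gap} shows that $\norm{\Box\Pi}=O(\sqrt h)$,
  so the last term lies in $h^{(l+1)/2}\B$. Hence $b_a\Pi\in\sh\M_l$.

  It follows that $\Box\Pi\in\sh\M_l$, and then $(\Box-j)C\Pi\in\sh\M_l$ by
  \eqref{eq:ladder}. Write $\phi(t)=\phi(j)+\tilde\phi(t)(t-j)$. The
  function $\tilde\phi$ is smooth and bounded, so the induction hypothesis
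  gives the third statement. Together with \eqref{eq:wick}, the second and
  third statements show that
  \begin{align*}
    \phi(\Box)\D\Pi\subset\D\Pi+\sh\M_l\subset\M_{l+1},
  \end{align*}
  which proves the first statement for $\M_{l+1}$.
\end{proof}

\noindent Because of the spectral gap, the lemma applies to $\Pi$ and to
$\Pi^\perp=1-\Pi$. Let $\T$ be the space of sequences
$X\in\operatorname{End}(H_k)$ such that, for every $l$, one has
$X=\Pi D\Pi+O(h^{l/2})$ for some $D\in\D$. Its elements are bounded, and
\begin{align}\label{eq:TM}
  \Pi\M\subset\T\subset\M,\qquad\M^\dagger\M\subset\T .
\end{align}
In particular $\T$ is a $*$-algebra. We denote by $\{f,g\}_Z\in
C^\infty(Z)$ the function whose value at $\eta$ is the Poisson bracket of
$f$ and $g$ with respect to $\eta$, with the convention $\{q_j,p_j\}=1$.

\begin{proposition}\label{prop:toeplitz}
  For admissible $B,B'$, functions $f,g$ on $\Sigma$ and $X\in\T$, one has
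  \begin{align}
    &(\Pi B\Pi)(\Pi B'\Pi)\in\Pi BB'\Pi+h\T,\label{eq:prod}\\
    &[X,T_k(f)]\in h\T,\label{eq:gain}\\
    &[T_k(f),T_k(g)]\in ih\,\Pi\widehat{\{f,g\}_Z}\Pi+h^{3/2}\T.\label{eq:comm}
  \end{align}
\end{proposition}

\begin{proof}
  By Lemma \ref{lem:module}, $\Pi^\perp B\Pi\in\sh\M$. Hence
  \begin{align}\label{eq:hankel}
    \Pi BB'\Pi-(\Pi B\Pi)(\Pi B'\Pi)
    =(\Pi^\perp B^\dagger\Pi)^\dagger(\Pi^\perp B'\Pi)
  \end{align}
  lies in $h\T$, which is \eqref{eq:prod}. Since $f$ commutes with $B$,
  this proves \eqref{eq:gain} for $X=\Pi B\Pi$. By \eqref{eq:wick} and Lemma
  \ref{lem:module}, every $\Pi D\Pi$ lies in $\Pi B\Pi+\sh\T$ for some
  admissible $B$. By iteration, every $X\in\T$ is approximated to any order
  in $h$ by operators $\Pi B\Pi$, and \eqref{eq:gain} follows in general.

  To prove \eqref{eq:comm}, put $C_g=\sum_ab_a^\dagger\widehat{\zeta_a(g)}$.
  Then
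  \begin{align*}
    [\Box,g]=\sh C_g-\sh\sum_a\widehat{\bar\zeta_a(g)}\,b_a .
  \end{align*}
  Moreover, $\Box\Pi=\sum_a(b_a\Pi)^\dagger(b_a\Pi)\in h\M$ by
  \eqref{eq:TM}. Thus $\Box g\Pi\in\sh C_g\Pi+h\M$. We have
  $\Pi^\perp=\phi(\Box)\Box$ for a bounded smooth $\phi$ with $\phi(1)=1$,
  so Lemma \ref{lem:module} gives
  \begin{align*}
    \Pi^\perp g\Pi\in\sh C_g\Pi+h\M .
  \end{align*}
  Insert this in \eqref{eq:hankel}, and move $b_a$ to the right of
  $b_{a'}^\dagger$ by \eqref{eq:ladder}. The result is
  \begin{align*}
    T_k(fg)-T_k(f)T_k(g)\in h\,\Pi\widehat{\beta(f,g)}\Pi+h^{3/2}\T,
  \end{align*}
  where
  \begin{align*}
    \beta(f,g)=\sum_{a,a'}\bar\zeta_a(f)(\zeta_a,\zeta_{a'})\zeta_{a'}(g)
    =\frac12\sum_{j=1}^m(f_{q_j}+if_{p_j})(g_{q_j}-ig_{p_j}).
  \end{align*}
  Since $\beta(g,f)-\beta(f,g)=i\{f,g\}_Z$, we obtain \eqref{eq:comm}.
\end{proof}

\subsection{Convergence of the Nambu bracket}

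By \eqref{eq:comm}, a single commutator has a matrix valued symbol, which
records the different branches of the symplectic structure. The dependence
on the branch disappears in the Pfaffian. Let us say that a sequence $X$
\emph{represents} $f$ if $X\in T_k(f)+\sh\T$. This implies that
$\norm{X-T_k(f)}=O(\hbar_k^{1/2})$.

\begin{proposition}\label{prop:represent}
  If $X$ and $X'$ represent $f$ and $f'$, then $XX'$ represents $ff'$, and
  $\hat\partial^F(X)$ represents $\partial^F(f)$ for every tuple $F$.
\end{proposition}

\begin{proof}
  The first statement follows from \eqref{eq:prod}. For the second, put
  $X_j=T_k(f_j)$ for $j<n$, and $X_n=X$, $f_n=f$. One has the identity
  \begin{align*}
    [X_1,\ldots,X_n]=2^{-m}\sum_{\sigma\in S_n}\sgn(\sigma)
    [X_{\sigma(1)},X_{\sigma(2)}]\cdots[X_{\sigma(n-1)},X_{\sigma(n)}].
  \end{align*}
  By \eqref{eq:gain}, formula \eqref{eq:comm} holds for every commutator on
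  the right hand side. Multiplying with the help of \eqref{eq:prod}, we find
  \begin{align*}
    [X_1,\ldots,X_n]\in m!\,(ih)^m\big(\Pi\hat a\Pi+\sh\T\big),
    \qquad a=\Pf\big(\{f_i,f_j\}_Z\big).
  \end{align*}
  In a symplectic basis one sees that
  $a(\eta)\,\eta^m/m!=df_1\wedge\cdots\wedge df_n$. Proposition
  \ref{prop:bundles}(1) therefore gives $\hat a=c^{-1}\{f_1,\ldots,f_n\}$.
  As $\hbar_k^m=h^m/c$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Properties \eqref{eq:R2} and \eqref{eq:R5} are contained in
  \eqref{eq:prod} and Proposition \ref{prop:dim}. Property \eqref{eq:R3},
  with the stated rate, follows from Proposition \ref{prop:represent} by
  induction on $l$.

  The functionals $f\mapsto N_k^{-1}\Tr T_k(f)$ are probability measures on
  $\Sigma$. Let $\tau$ be a weak limit of a subsequence. Since a cyclic
  permutation of an even number of factors is odd, $\Tr[X_1,\ldots,X_n]=0$
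  for all matrices. Hence $\tau$ vanishes on all Nambu brackets, by
  \eqref{eq:R3}. In local coordinates with $\mu=du^1\wedge\cdots\wedge
  du^n$, every partial derivative of a compactly supported function is a
  Nambu bracket. So $\tau$ is locally, and therefore globally, a constant
  multiple of $\mu$. This proves \eqref{eq:R4}.

  Finally, $\norm{T_k(f)}\leq\max|f|$, while for every $j$
  \begin{align*}
    \norm{T_k(f)}^{2j}\geq\frac1{N_k}\Tr\big(T_k(f)^\dagger T_k(f)\big)^j
    \longrightarrow\frac{1}{\mu(\Sigma)}\int_\Sigma|f|^{2j}\mu .
  \end{align*}
  Letting $j\to\infty$ gives \eqref{eq:R1}.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{The fundamental identity and branes}

The two identities that the antisymmetrized product lacks are recovered in
the limit.

\begin{proposition}
  For the regularization constructed above, let $X_j=T_k(g_j)$ and let $F$
  be a tuple of $n-1$ functions. Up to errors of norm $O(\hbar_k^{1/2})$,
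  \begin{align*}
    \hat\partial^F(X_1X_2)&=\hat\partial^F(X_1)X_2+X_1\hat\partial^F(X_2),\\
    \hat\partial^F[X_1,\ldots,X_n]_{\hbar_k}
    &=\sum_{j=1}^n[X_1,\ldots,\hat\partial^FX_j,\ldots,X_n]_{\hbar_k}.
  \end{align*}
\end{proposition}

\begin{proof}
  In each bracket, all arguments except at most one have the form $T_k(f)$.
  By Proposition \ref{prop:represent}, every term represents the
  corresponding expression in Nambu brackets, for which both identities
  hold.
\end{proof}

\noindent Let $x:\Sigma\to\reals^D$ be an immersion, with induced volume
form $\gamma\mu$. Then $\gamma^2=\frac{1}{n!}\sum\{x^{i_1},\ldots,x^{i_n}\}^2$,
the sum being over all indices \cite{AHH12}. For momenta
$p:\Sigma\to\reals^D$, the light-cone Hamiltonian is
$\frac12\int(|p|^2+\gamma^2)\mu$ \cite{BSTT90}. Put $X^i=T_k(x^i)$,
$P_i=T_k(p_i)$ and
\begin{align*}
  \Gamma=\Big(\frac{1}{n!}\sum[X^{i_1},\ldots,X^{i_n}]_{\hbar_k}^2\Big)^{1/2}.
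\end{align*}
By Theorem \ref{thm:main}, and polynomial approximation of the square root,
\begin{align*}
  \frac{\mu(\Sigma)}{2N_k}\Tr\Big(\sum_iP_i^2+\Gamma^2\Big)
  \longrightarrow\frac12\int_\Sigma\big(|p|^2+\gamma^2\big)\mu,\qquad
  \frac{\mu(\Sigma)}{N_k}\Tr\Gamma\longrightarrow\int_\Sigma\gamma\mu .
\end{align*}
Thus, as for membranes, one polynomial matrix Hamiltonian approximates the
energy of closed oriented $2m$-branes of every topology.

\subsection{Odd dimensions}\label{sec:odd}

For odd $n$ the bracket has to be modified. Inserting a fixed matrix into a
bracket with one more argument is an idea used for the fuzzy three-sphere in
\cite{BH05}. A version of it works on every manifold.

\begin{theorem}\label{thm:odd}
  Let $(\Sigma,\mu)$ have odd dimension $n\geq3$.
  \begin{enumerate}
  \item There are no unital linear maps $T_k$ satisfying \eqref{eq:R1} and
    numbers $\varepsilon_k\neq0$ such that, for all $f_1,\ldots,f_n$,
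    \begin{align*}
      \norm{\varepsilon_k^{-1}[T_k(f_1),\ldots,T_k(f_n)]
        -T_k\big(\{f_1,\ldots,f_n\}\big)}\longrightarrow0 .
    \end{align*}
  \item There are unital positive maps $T_k$, numbers $\hbar_k\to0$ and
    matrices $U_k$ with $U_k^\dagger U_k=1+O(\hbar_k)$, such that
    \eqref{eq:R1}--\eqref{eq:R4} hold for the bracket
    \begin{align*}
      (X_1,\ldots,X_n)\longmapsto-iU_k^\dagger[U_k,X_1,\ldots,X_n]_{\hbar_k}.
    \end{align*}
    The size of the matrices is comparable to $\hbar_k^{-(n+1)/2}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  For odd $n$ one has $[X_1,\ldots,X_{n-1},1]=[X_1,\ldots,X_{n-1}]$. If maps
  as in (1) existed, taking $f_n=1$ would show that all brackets of $n-1$
  matrices $T_k(f_j)$ are $o(|\varepsilon_k|)$. Expanding along the first
  factor, the same would hold for brackets of $n$ such matrices. By
  \eqref{eq:R1} all Nambu brackets would vanish, which is absurd.

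  For (2), apply the construction of Section \ref{sec:matrix} to
  $(S^1\times\Sigma,d\theta\wedge\mu)$. Restrict $T_k$ to functions on
  $\Sigma$, and put $U_k=T_k(e^{i\theta})$. Since
  \begin{align*}
    -ie^{-i\theta}\{e^{i\theta},f_1,\ldots,f_n\}=\{f_1,\ldots,f_n\},
  \end{align*}
  the statement follows from Theorem \ref{thm:main} and Proposition
  \ref{prop:represent}.
\end{proof}

\end{document}
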